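\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bT}{\bar\Theta}
\newcommand{\br}{\bar\rho}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Temperature of a self-gravitating steady system around a black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how back-reaction affects the local temperature of a heat-conducting fluid held in a steady state around a black hole.
Kim found, approximately and on a fixed Schwarzschild geometry, that a strong enough heat inflow keeps the temperature finite at the horizon, and left the back-reaction open.
We treat the full non-linear two-fluid equations coupled to Einstein's equation.
Under the stability inequality of the theory and a condition implied by the dominant energy condition, we bound the redshift and the pressure explicitly, so the fluid cannot reach a horizon.
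The temperature of an ideal gas is then bounded for every strength and either direction of the heat flow.
For a dilute massless gas we calculate the peak temperature and show that the bound for inflow is asymptotically attained.
On the fixed geometry we classify, without approximation, the stable states that reach the horizon, and we correct their density profile.
Finally, we construct back-reacted steady states with a regular horizon of finite local temperature.
They carry heat outward, and any such state must violate the stability inequality.
\end{abstract}

\maketitle

\section{Introduction}

Imagine an observer who lowers a thermometer into a gas at rest outside a static black hole.
In equilibrium the reading is the Tolman temperature $T_\infty/\sqrt{-g_{00}}$~\cite{Tolman}, which grows without bound toward the horizon.
Two effects could change this conclusion: the gas may conduct heat, and the gas gravitates.

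Kim~\cite{Kim} studied the first effect on a fixed Schwarzschild geometry of mass $M$, building on Ref.~\cite{KimSteady}.
For a massless ideal gas with specific heat $c_v$ and conductivity $\kappa$, the low-boost and mild-heat-flow approximations gave
\be{Kim}
\Theta\simeq T_\infty\Big(1-\frac{2M}{r}\Big)^{-(1+j)/2},\qquad j\equiv\frac{(1+c_v)J}{4\pi\kappa M},
\ee
where the constant $J$, defined below, is negative when heat flows in.
The horizon temperature is therefore finite for $j\le-1$.
That work leaves the back-reaction as an open question and suggests that it may render the temperature finite.
We answer this question here.

The second effect is well understood in equilibrium.
Zurek and Page~\cite{ZP} found that self-gravitating radiation replaces the horizon by a thin dense layer; see also Refs.~\cite{tHooft,AS1}.
Anastopoulos and Savvidou~\cite{AS2} proved the absence of horizons for a general class of equilibrium perfect fluids.
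Related obstructions to static matter at a horizon were given in Refs.~\cite{SYY,BZ}.
In equilibrium, Tolman's law converts control of the redshift into control of the temperature, but this law fails when heat flows.
Stationary heat flow on fixed black hole geometries was also examined in Refs.~\cite{SdS,FirstOrder}, and structure equations for gravitational equilibrium with a steady flow were written in Ref.~\cite{Yokoyama}.
We know of no earlier temperature bound that includes both heat conduction and back-reaction.

We use Carter's two-fluid theory~\cite{Carter} in the form given in Refs.~\cite{KL,KimSteady,Kim}, with $G=c=k_B=1$.
The number and entropy fluxes are $nu^a$ and $su^a+q^a/\Theta$, where $\Theta$ is the local temperature and the heat flux $q^a$ is orthogonal to $u^a$.
The stress tensor is
\be{Tab}
T_{ab}=\rho u_au_b+u_aq_b+q_au_b+\Psi(g_{ab}+u_au_b)+\frac{\beta}{\Theta}q_aq_b .
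\ee
With $\vartheta=\beta q$, $\sigma=s/n$, and the chemical potential written as $\mu\Theta$, the first law and the Euler relation are
\be{first}
d\rho=\mu\Theta\,dn+\Theta\,ds+\frac q\Theta\,d\vartheta,\qquad h\equiv\frac{\rho+\Psi}{n\Theta}=\mu+\sigma .
\ee
We take $n$, $\Theta$, $\rho$, $\Psi$, and $\kappa$ to be positive.

The fluid fills a shell $r_-\le r\le r_+$ between two walls, which act as reservoirs.
The geometry is
\be{metric}
ds^2=-e^{2N}dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2\cM(r)}{r}.
\ee
The heat flux is radial, with $q>0$ for outflow.
As in Refs.~\cite{KimSteady,Kim}, a steady state is time independent and carries no net energy flux.
The static observer is then the Landau--Lifshitz observer, whose rapidity $\epsilon$ relative to the matter obeys
\be{LL}
q(1+\tau^2)=\Big(\rho+\Psi+\frac{\vartheta q}{\Theta}\Big)\tau,\qquad \tau\equiv\tanh\epsilon .
\ee
Number conservation, entropy creation, and the relativistic Cattaneo equation give
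\begin{align}
n\sinh\epsilon&=\eta\equiv\frac{J}{4\pi r^2e^N},\label{number}\\
\bar\mu'&=\frac{q^2}{\kappa\sqrt f\,\Theta^2\eta},\qquad \bar\mu\equiv\frac{q\cosh\epsilon}{\eta\Theta}-\sigma,\label{entropy}\\
\big[\log(e^N\Theta\cosh\epsilon)\big]'&=-\frac{q}{\kappa\sqrt f\,\Theta\cosh\epsilon}+\frac{\vartheta\tau}{\Theta}\big[\log(\vartheta e^N\sinh\epsilon)\big]',\label{Cattaneo}
\end{align}
where a prime means $d/dr$.
These are Eqs.~(17), (22), and (12) of the arXiv version of Ref.~\cite{Kim}, where $J$ is called $J_\infty$.

In Sec.~\ref{sec:II} we put these equations in a simpler, equivalent form.
In Sec.~\ref{sec:III} we introduce two conditions on the matter, which take the place of approximations.
We treat the ideal gas on the fixed geometry in Sec.~\ref{sec:IV}, include the back-reaction in Sec.~\ref{sec:V}, and summarize in Sec.~\ref{sec:VI}.

\section{Steady heat flow seen by the static observer}\label{sec:II}

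In the static frame the stress tensor is ${\rm diag}(\br,P,\Psi,\Psi)$.
Diagonalizing Eq.~\eqref{Tab} by means of Eq.~\eqref{LL}, we find
\be{static}
\br=\rho-q\tau,\qquad P=\Psi+\Delta,\qquad \Delta\equiv q\Big(\frac\vartheta\Theta-\tau\Big).
\ee
The temperature in this frame is $\bT\equiv\Theta\cosh\epsilon-\vartheta\sinh\epsilon$~\cite{KimSteady}.
Equation~\eqref{LL} can be written in any of the forms
\be{ids}
\rho+P=\frac q\tau,\qquad \br+P=\frac{q}{\sinh\epsilon\cosh\epsilon},\qquad \br+\Psi=\frac{q\,\bT}{\Theta\sinh\epsilon}.
\ee
Taking ratios, we get
\be{ratios}
\cosh^2\epsilon=\frac{\rho+P}{\br+P},\qquad
\frac{\Theta}{\bT}=\frac{\br+P}{\br+\Psi}\cosh\epsilon,\qquad
H\equiv\frac{q}{\eta\bT}=\frac{\rho+P}{n\Theta}\,\frac{\br+P}{\br+\Psi}.
\ee

We take the two differential equations in turn.
\begin{enumerate}
\item
Multiplied by $e^N\Theta\cosh\epsilon$, Eq.~\eqref{Cattaneo} becomes Fourier's law for $\bT$:
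\be{Fourier}
(e^N\bT)'=-\frac{e^Nq}{\kappa\sqrt f}.
\ee
We introduce the Komar mass $K\equiv r^2\sqrt f\,(e^N)'$.
Wherever $K>0$ we may use $N$ as the radial variable, and
\be{T}
\frac{d\log\bT}{dN}=-1-\frac{JH}{4\pi\kappa K}.
\ee

\item
Equation~\eqref{first} implies $d\Psi=n\Theta\,d\mu+(\rho+\Psi)\,d\log\Theta-(q/\Theta)\,d\vartheta$, and Eq.~\eqref{ids} gives $\bar\mu=\mu+\Delta/(n\Theta)$.
Hence
$$
dP-n\Theta\,d\bar\mu=\frac q\tau\,d\log\Theta-\frac q\Theta\,d\vartheta+\Delta\,d\log n .
$$
The definitions of $\bT$ and $\eta$ give
$$
\frac{q\,d\bT}{\Theta\sinh\epsilon}=\frac q\tau\,d\log\Theta-\frac q\Theta\,d\vartheta-\frac\Delta\tau\,d\epsilon,\qquad
d\log|\eta|=d\log n+\frac{d\epsilon}{\tau}.
$$
We combine the three relations and use $\eta'/\eta=-N'-2/r$ to obtain
$$
P'+(\br+P)N'+\frac{2\Delta}{r}=n\Theta\,\bar\mu'+\frac{q\,e^{-N}(e^N\bT)'}{\Theta\sinh\epsilon}.
$$
Given Eq.~\eqref{Fourier}, the right-hand side vanishes if and only if Eq.~\eqref{entropy} holds.
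The entropy equation is thus equivalent to the anisotropic hydrostatic equation~\cite{BL},
\be{TOV}
P'=-(\br+P)N'-\frac{2\Delta}{r}.
\ee
\end{enumerate}
Equations~\eqref{number}, \eqref{Fourier}, and \eqref{TOV} are equivalent to the original system.
For $J=0$ they describe thermal equilibrium, with $P=\Psi$, $\bT=\Theta$, and $H=h$.

\section{Two conditions for thermal systems in steady heat flow}\label{sec:III}

\subsection{Stability condition}

We call a state \emph{stable} if
\be{stable}
\beta(\rho+\Psi)>\Theta .
\ee
This inequality is required for the linear stability of equilibrium~\cite{KL}, and Refs.~\cite{KimSteady,KimGas} impose it for $q\ne0$ as well.
We use the word only in this sense.

For $q\neq0$, the polynomial $qX^2-(\rho+\Psi+\vartheta q/\Theta)X+q$ has the roots $\tau$ and $1/\tau$, both with the sign of $q$.
At $X=\vartheta/\Theta$ its value is $q[1-\beta(\rho+\Psi)/\Theta]$.
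Therefore, in a stable state $\vartheta/\Theta$ lies between the roots.
It follows that
\be{aniso}
P\ge\Psi,\qquad \bT>0,\qquad 0\le q\tau\le\frac{\vartheta q}{\Theta}.
\ee
The radial pressure thus exceeds the tangential one for either direction of the heat flow.

\subsection{Energy condition}

The second condition is that, for some constant $a>0$,
\be{energy}
\br\ge aP .
\ee
The dominant energy condition implies it with $a=1$.

The two conditions give $1\le(\br+P)/(\br+\Psi)\le1+1/a$ and $P\le\rho/a$.
They also give $\cosh^2\epsilon\le(1+\rho/\Psi)/(1+a)$.
From Eq.~\eqref{ratios} we conclude that
\be{compare}
\bT\le\Theta\le\frac{\sqrt{(1+a)(1+\rho/\Psi)}}{a}\,\bT,\qquad h\le H\le\Big(1+\frac1a\Big)^2h .
\ee
Where $N'\ge0$, Eq.~\eqref{TOV} implies $(\log P)'\le-(1+a)N'$.
Let a subscript $1$ denote the value at a radius $r_1$, and define $\xi\equiv\eta/P$.
For $r\le r_1$ we then have
\be{mono}
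P\ge P_1e^{(1+a)(N_1-N)},\qquad |\xi|\le|\xi_1|\,\frac{r_1^2}{r^2}\,e^{a(N-N_1)} .
\ee

\section{Steady heat flow of an ideal gas on the Schwarzschild geometry}\label{sec:IV}

\subsection{The ideal gas with heat flow}\label{sec:gas}

The model of Refs.~\cite{KimGas,Kim} has
\be{gas}
\Psi=n\Theta,\qquad \rho=n(m+c_v\Theta),\qquad q=c_vn\Theta^2\Phi'(\vartheta),\qquad
\sigma=c_v\log\Theta-\log n-c_v\Phi+{\rm const},
\ee
so that $h=1+c_v+m/\Theta$.
Here $m\ge0$, $c_v>0$, and $\kappa$ are constants.
The function $\Phi$ is smooth and even with $\Phi''(0)>0$, and primes on $\Phi$ mean $d/d\vartheta$.

We work in a range $|\vartheta|\le\vartheta_*$ in which $0<\vartheta\Phi'<1$ for $\vartheta\ne0$.
For the example $\Phi=\frac\gamma2\log(1+\vartheta^2/\vartheta_0^2)$ with $c_v\ge1$, this covers the whole range $|Q|\le|Q_c|$ studied in Ref.~\cite{Kim}.
Indeed, that range is $\vartheta^2\le\vartheta_0^2/(1+\gamma c_v)$, where $\vartheta\Phi'\le\gamma/(2+\gamma c_v)$.

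Put $z\equiv\vartheta q/(\Theta\Psi)=c_v\vartheta\Phi'$, and let $z_*<c_v$ be its maximum.
In a stable state, Eq.~\eqref{aniso} gives
\be{z}
\Psi\le P\le(1+z)\Psi,\qquad \rho-z\Psi\le\br\le\rho .
\ee
The energy condition is then automatic, with $a=(c_v-z_*)/(1+z_*)$.
Stability itself reads $c_v\Theta^2\Phi'/\vartheta<h$, which bounds $\Theta$ from above~\cite{KimGas}.
We write $\Theta_{\max}$ for this bound at $\vartheta=0$.

To construct solutions we need the state as a function of $\bT$, $P$, and $\xi$.
Let $I$ be a compact interval in $[0,\Theta_{\max})$, with $0\notin I$ if $m>0$.
With $x\equiv\eta/\Psi$ we have $\sinh\epsilon=x\Theta$, and Eq.~\eqref{LL} becomes
$$
c_v\Phi'(\vartheta)(1+2x^2\Theta^2)=(h+c_v\vartheta\Phi')\,x\sqrt{1+x^2\Theta^2}.
$$
Since $\Phi''(0)\ne0$, the implicit function theorem gives a smooth $\vartheta(x,\Theta)$, odd in $x$, for small $x$ and $\Theta$ near $I$.
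The ratios $\bT/\Theta=\cosh\epsilon-\vartheta x$ and $P/\Psi=1+z-c_vx\Theta^2\Phi'/\cosh\epsilon$ are then $1+O(x^2)$.
The map $(\Theta,x)\mapsto(\bT,\xi)$ is the identity to first order at $x=0$, so we can invert it.

Consequently, there is a $\xi_0>0$ such that every positive $\bT\in I$, $P>0$, and $|\xi|\le\xi_0$ determine a stable state, which depends smoothly on them.
With $\bar h\equiv1+c_v+m/\bT$, this state satisfies
\be{small}
\frac{\Theta}{\bT},\quad \frac\Psi P,\quad \frac{H}{\bar h},\quad \frac{\br}{(\bar h-1)P}\;=\;1+O(\xi^2)
\ee
uniformly.
In this domain, Eqs.~\eqref{Fourier} and \eqref{TOV} form a regular system of ordinary differential equations.

\subsection{Behavior at the horizon}\label{sec:hor}

We now set $e^{2N}=f=1-2M/r$, so that $K=M$.
Consider any stable solution that extends down to $r=2M$.
We do not assume that its heat flux or boost is small.

As $N\to-\infty$, the temperature is bounded by stability, and $x=O(e^{aN})$ by Eqs.~\eqref{mono} and \eqref{z}.
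Therefore $\epsilon=O(e^{aN})$ and $\bT/\Theta=1+O(e^{aN})$.
By Eq.~\eqref{ids},
\be{qeta}
\frac q\eta=\frac{m+(1+c_v)\Theta+\Theta\Delta/\Psi}{\cosh\epsilon},\qquad 0\le\frac\Delta\Psi\le z .
\ee
This quantity is bounded, so $\Theta z=\vartheta x\,q/\eta=O(e^{aN})$.

When $m=0$, the ratio $q/(\eta\Theta)$ is bounded as well.
Then $z=O(e^{aN})$ and $H=1+c_v+O(e^{aN})$.
Equation~\eqref{T} integrates to
\be{massless}
\Theta=A\,f^{-(1+j)/2}\big[1+O(f^{a/2})\big],\qquad A>0 .
\ee
Since $\Theta$ is bounded, $j\le-1$.

When $m>0$, Eqs.~\eqref{T} and \eqref{qeta} give
\be{massive}
\frac{d\bT}{dN}=-(1+j)\bT-\frac{jm}{1+c_v}+O(e^{aN}).
\ee
For $j=-1$ this makes $\bT$ negative near the horizon, which is impossible.
For other $j$, define
$$
\Theta_H\equiv-\frac{jm}{(1+c_v)(1+j)} .
$$
By variation of constants, every solution tends to $\Theta_H$ if $j<-1$.
If $j>-1$, every bounded solution satisfies $\bT=\Theta_H+O(e^{aN})$.
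Now $\Theta_H$ is negative for $j<-1$ and for $j>0$, while $j=0$ gives the unbounded Tolman temperature.
Only $-1<j<0$ remains, and stability requires $\Theta_H\le\Theta_{\max}$.
In this case, too, $z=O(e^{aN})$.

In both cases Eq.~\eqref{z} gives $1+\br/P=h_H+O(e^{aN})$.
Here $h_H=1+c_v$ for $m=0$, and $h_H=1+c_v+m/\Theta_H=(1+c_v)/|j|$ for $m>0$.
Equation~\eqref{TOV} then shows that $Pf^{h_H/2}$ has a finite positive limit.

\subsection{Existence of the solutions}

Fix $j$ and a radius $r_1>2M$, and take $P_1$ large, so that $\xi_1$ is small.
Suppose that the solution remains in the domain of Eq.~\eqref{small}.
For $r\le r_1$, Eq.~\eqref{mono} controls $\xi$.
For $r\ge r_1$ we use
$$
(\log|\xi|)'=\frac{\br}{P}N'-\frac{2\Psi}{rP}\le{\rm const}\times N'
$$
together with $N<0$.
These estimates give $\xi=O(\xi_1)$ and $\int\xi^2dN=O(\xi_1^2)$ uniformly in $r$.
The solution can therefore leave the domain only if $\bT$ leaves $I$.

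For $m=0$ and $j\le-1$, choose $\bT_1e^{(1+j)N_1}<\Theta_{\max}$ and let $I$ run from $0$ to beyond this value.
Equation~\eqref{T} gives $\bT=\bT_1e^{-(1+j)(N-N_1)}[1+O(\xi_1^2)]$, which stays in $I$ for all $r>2M$.

For $m>0$, $-1<j<0$, and $\Theta_H<\Theta_{\max}$, take a short interval $I$ centered on $\Theta_H$.
There $d\bT/dN=-(1+j)(\bT-\Theta_H)+O(\xi_1^2)$, so at both ends of $I$ the flow points strictly into $I$ as $r$ grows.
Every $\bT_1\in I$ thus gives a solution on $[r_1,\infty)$.
Integrating inward, the values of $\bT_1$ that exit through the upper end and those that exit through the lower end form two disjoint, non-empty, relatively open subsets of $I$.
Since $I$ is connected, some value never exits.

We collect the results.
A stable steady state that reaches the Schwarzschild horizon belongs to one of three classes.
\begin{itemize}
\item $m=0$, $j<-1$: The temperature vanishes as in Eq.~\eqref{massless}, and $n\propto f^{-(c_v-j)/2}$ near the horizon.
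\item $m=0$, $j=-1$: The temperature has a positive limit, and $n\propto f^{-(1+c_v)/2}$.
\item $m>0$, $-1<j<0$, $\Theta_H\le\Theta_{\max}$: The temperature tends to $\Theta_H$, and $n\propto f^{-(1+c_v)/(2|j|)}$.
\end{itemize}
For every listed $j$, except possibly when $\Theta_H=\Theta_{\max}$, the full equations have such a solution on $2M<r<\infty$.

The temperatures confirm the approximate ones of Ref.~\cite{Kim}, where the constant solution $\Theta=\Theta_H$ was also noted.
The densities differ from those found there, such as $n\propto f^{-c_v/2}$ for $m=0$.
The reason is that the entropy creation term $q^2/(\kappa\sqrt f\Theta^2)$ is dropped between Eqs.~(24) and (33) of that paper.
For $m=0$ its ratio to the retained term $qN'/\Theta$ is $j$ at leading order, which is not small.

In all three classes the pressure diverges at the horizon.
The back-reaction is therefore never negligible for these states.

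\section{Analysis of the steady system with back-reaction}\label{sec:V}

Einstein's equation for the metric~\eqref{metric} consists of Eq.~\eqref{TOV} and
\be{Einstein}
\cM'=4\pi r^2\br,\qquad K\sqrt f=e^N(\cM+4\pi r^3P).
\ee
Its $R_{tt}$ component reads
\be{Komar}
K'=\frac{4\pi r^2e^N}{\sqrt f}\,(\br+P+2\Psi).
\ee
A subscript $+$ denotes the value at the outer wall.
We put $M=\cM(r_+)$ and normalize the time by $e^{2N_+}=f_+$, so that $K_+=M+4\pi r_+^3P_+$.

\subsection{Bounds for general matter}\label{sec:bound}

Consider any steady state satisfying Eqs.~\eqref{stable} and \eqref{energy} with $\cM\ge0$.
The last condition holds if the mass enclosed at the inner wall is non-negative.
The equation of state, $\beta$, and $\kappa$ are otherwise arbitrary.
Define
\be{W}
W(r)\equiv\frac{K_+}{4\pi r^3P_+e^{N_+}},
\ee
which depends only on $r$ and on data at the outer wall.

Equations~\eqref{Einstein} and \eqref{Komar} give $0<K\le K_+$.
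In particular $N'>0$, so Eq.~\eqref{mono} applies with $r_1=r_+$.
The same equations give $4\pi r^3Pe^N\le K_+\sqrt f$.
Together,
\be{chain}
1\le e^{a(N_+-N)}\le\frac{Pe^N}{P_+e^{N_+}}\le W\sqrt f\le W .
\ee

Next we integrate Eq.~\eqref{T}:
\be{intT}
\log\frac{\bT}{\bT_+}=\int_N^{N_+}\Big(1+\frac{JH}{4\pi\kappa K}\Big)dN .
\ee
For $J\le0$, let $k_{\rm in}\ge0$ be any lower bound on $h/\kappa$; the choice $k_{\rm in}=0$ is always allowed.
Because $H\ge h$ and $K\le K_+$, the integrand is at most $1+j_{\rm in}$, where
$$
j_{\rm in}\equiv\frac{Jk_{\rm in}}{4\pi K_+}.
$$

For $J>0$ the integrand is positive, so $\Theta\ge\bT\ge\bT_+$.
In this case we assume that $h/\kappa\le k_{\rm out}$ and $\rho\le b\Psi$, with constants $k_{\rm out}$ and $b$, for states with $\Theta\ge\bT_+$.
Then
$$
\frac{K'}{K}=\frac{4\pi r^2(\br+P+2\Psi)}{\cM+4\pi r^3P}\le\frac{b+3}{r},
$$
and hence $K\ge K_+(r/r_+)^{b+3}$.
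By Eq.~\eqref{compare}, the integrand between $r$ and $r_+$ is at most $1+j_{\rm out}(r)$, where
$$
j_{\rm out}(r)\equiv\Big(1+\frac1a\Big)^2\,\frac{Jk_{\rm out}}{4\pi K_+}\Big(\frac{r_+}{r}\Big)^{b+3}.
$$

Combining these estimates with Eq.~\eqref{chain}, we reach our main result.
\begin{itemize}
\item
For every $J$,
\be{geom}
f\ge W^{-2},\qquad e^N\ge e^{N_+}W^{-1/a},\qquad \Psi\le P\le P_+W^{1+1/a}.
\ee
Thus the fluid cannot extend to a horizon at any $r>0$.

\item
For inflow or equilibrium, $J\le0$,
\be{in}
\bT\le\bT_+\big(W\sqrt f\big)^{\max(1+j_{\rm in},\,0)/a}.
\ee

\item
For outflow, $J>0$,
\be{out}
\bT\le\bT_+\big(W\sqrt f\big)^{(1+j_{\rm out})/a}.
\ee

\item
Suppose that $\Psi=n\Theta$, $\rho=n(m+c_v\Theta)$, and $\kappa$ is constant, with any $\beta$.
Then we may take $k_{\rm in}=(1+c_v)/\kappa$, $b=c_v+m/\bT_+$, and $k_{\rm out}=(1+b)/\kappa$.
Since $\rho/\Psi\le1+c_v$ when $\Theta\ge m$, Eq.~\eqref{compare} gives
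\be{comoving}
\Theta\le\max\Big\{m,\ \frac{\sqrt{(1+a)(2+c_v)}}{a}\,\bT\Big\}.
\ee
\emph{The local temperature of the ideal gas is therefore bounded for every value of $J$.}
\end{itemize}
If the shell surrounds a black hole of radius $r_h$, we may replace $r$ by $r_h$ and $\sqrt f$ by $1$ on the right-hand sides.
The bounds are then independent of the position of the inner wall.

For the ideal gas, $j_{\rm in}=jM/K_+$.
Kim's criterion thus has an exact counterpart with back-reaction, for any particle mass.
If $j\le-K_+/M$, then $\bT$ nowhere exceeds its value at the outer wall.

\subsection{Peak temperature of a dilute massless gas}\label{sec:peak}

We next construct solutions to which these bounds apply and find their actual temperature.
Take the gas~\eqref{gas} with $m=0$, and fix $M$, $r_+>2M$, and any real $j$.
Write $Z=e^N$ and define
$$
\lambda\equiv32\pi M^2P_+Z_+^{1+c_v},\qquad T_\infty\equiv\bT_+Z_+^{1+j},\qquad
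\delta\equiv\lambda^{1/(1+c_v)},\qquad \cE\equiv\xi_+^2+\delta|\log\lambda| .
$$
The parameter $\lambda$ measures the self-gravity of the gas.
We take $\lambda$ and $\xi_+$ small.
At fixed $j$ we have $\xi_+\propto\kappa/\lambda$, so the second requirement concerns the conductivity.
To keep the gas stable, we assume
\be{cool}
T_\infty\max\big\{1,\lambda^{-(1+j)/c_v}\big\}\le\tfrac12\Theta_{\max}.
\ee
The constants implied by $O(\cdot)$ below do not depend on $r$, $\lambda$, $\xi_+$, or $T_\infty$.

We integrate the full equations inward from $r_+$, on the largest interval on which
\be{domain}
\cM>0,\qquad r>M,\qquad f>0,\qquad |\xi|<\xi_0,\qquad \bT<\tfrac34\Theta_{\max}.
\ee
Here $\xi_0$ belongs to $I=[0,\frac34\Theta_{\max}]$.
Both Eq.~\eqref{small} and Sec.~\ref{sec:bound} apply on this interval.
\begin{enumerate}
\item
Equation~\eqref{mono} gives $\xi=O(\xi_+Z^a)$.
The corrections in Eq.~\eqref{small} therefore integrate to $O(\xi_+^2)$, and Eq.~\eqref{TOV} yields
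\be{Pdilute}
32\pi M^2P=\lambda Z^{-1-c_v}\big[1+O(\xi_+^2)\big].
\ee
From $4\pi r^3PZ\le K_+$ we get $\lambda Z^{-c_v}=O(1)$.
Moreover, $\lambda Z^{-c_v}\le\delta$ for $Z\ge\delta$.
Splitting the range at $Z=\delta$, we find
\be{int}
\int_Z^{Z_+}\lambda\tilde Z^{-c_v}\,d\tilde Z=O(\delta).
\ee

\item
The definition of $K$ gives $dr/dZ=r^2\sqrt f/K$.
Equation~\eqref{Komar} becomes
$$
\frac{dK^2}{dZ}=8\pi r^4Z(\br+P+2\Psi)=O(\lambda Z^{-c_v}).
$$
Since $K_+=M+O(\lambda)$, Eq.~\eqref{int} shows that $K=M+O(\delta)$.
Then $d\cM/dZ=4\pi r^4\br\sqrt f/K=O(\lambda Z^{-1-c_v})$, so
\be{mass}
\cM=M+O(\lambda Z^{-c_v}).
\ee

\item
Equation~\eqref{Einstein} now gives $\sqrt f=Z+O(\delta+\lambda Z^{-c_v})$.
Integrating $d(2M/r)/dZ=-2M\sqrt f/K$ with the help of Eq.~\eqref{int}, we obtain
\be{radius}
\frac{2M}{r}=1-Z^2+O(\delta).
\ee
We insert Eqs.~\eqref{Pdilute}, \eqref{mass}, and \eqref{radius} into Eq.~\eqref{Einstein} once more.
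The cases $Z\le\delta$ and $Z\ge\delta$ both give $\lambda Z^{1-c_v}\le\delta(Z+\lambda Z^{-c_v})$.
Hence
\be{layer}
\sqrt f=\big(Z+\lambda Z^{-c_v}\big)\big[1+O(\delta+\xi_+^2)\big].
\ee

\item
Because $f\le1$, Eq.~\eqref{layer} implies $Z^{c_v}\ge\lambda[1-O(\cE)]$.
The range of $N$ is thus $O(|\log\lambda|)$.
The right-hand side of Eq.~\eqref{T} equals $-(1+j)+O(\delta+\xi^2)$, and so
\be{Tdilute}
\Theta=T_\infty Z^{-(1+j)}\big[1+O(\cE)\big].
\ee
\end{enumerate}

For small $\cE$, these estimates and Eq.~\eqref{cool} keep the last four inequalities in Eq.~\eqref{domain} away from equality.
They also keep $N$, $\log P$, and $\log\bT$ bounded.
The solution therefore continues until $\cM$ vanishes.

We can now place the inner wall where $\cM$ takes any fixed value $M_0$ with $0<M_0<M$; the error constants may then depend on $M_0$.
At that point Eq.~\eqref{mass} forces $Z=O(\lambda^{1/c_v})$.
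Hence $r_-=2M+O(\delta)$ and $f=1-M_0/M+O(\delta)$.
Equation~\eqref{layer} gives $\lambda Z^{-c_v}=\sqrt{1-M_0/M}\,[1+O(\cE)]$, and we arrive at
\be{peak}
\Theta(r_-)=T_\infty\left(\frac{\sqrt{1-M_0/M}}{\lambda}\right)^{(1+j)/c_v}\big[1+O(\cE)\big].
\ee
This has the following consequences.
\begin{itemize}
\item
For $j>-1$, Eq.~\eqref{peak} is the peak temperature of the shell, to the stated accuracy.
It replaces the divergence in Eq.~\eqref{Kim}.

\item
For $j\le-1$, the temperature is at most $T_\infty[1+O(\cE)]$.
With back-reaction, the threshold $j=-1$ decides whether the peak grows relative to $T_\infty$ as $\lambda\to0$.

\item
For $-1\le j\le0$, the bound~\eqref{in} is asymptotically attained, including its coefficient.
Indeed, we may take $a=c_v-O(\xi_+^2)$, while $j_{\rm in}=j+O(\lambda)$ and $W(r_-)=Z_+^{c_v}\lambda^{-1}[1+O(\delta)]$.
The ratio of the two sides of Eq.~\eqref{in} at $r_-$ tends to one as $\lambda\to0$ with $\xi_+^2\log\lambda\to0$.

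\item
The leading geometry~\eqref{layer} does not depend on $j$, and the minimum of $f$ is of order $\lambda^{2/(1+c_v)}$.
For $j=0$ and $c_v=3$, it describes the positive-mass part of the radiation layer of Refs.~\cite{ZP,tHooft,AS1}.
\end{itemize}

\subsection{Steady states with a regular horizon}\label{sec:regular}

Finally, we ask when the fluid can be present on a regular horizon.
On any Killing horizon with null generator $k^a$, the Raychaudhuri and Einstein equations require $T_{ab}k^ak^b=0$~\cite{Wald}.
If the fluid variables are regular there, we can write $k^a\propto u^a+e^a$ with a unit vector $e^a$ orthogonal to $u^a$.
Equation~\eqref{Tab} gives
\be{null}
\rho+\Psi-2\,q_ae^a+\frac\beta\Theta(q_ae^a)^2=0 .
\ee
This has a real solution only if $\beta(\rho+\Psi)\le\Theta$.
The argument needs neither spherical symmetry nor Eq.~\eqref{energy}.

We now show that regular solutions exist once stability is given up.
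Take the gas~\eqref{gas} with $c_v>1$, $m\ge0$, and $J>0$.
Write $F=e^{2N}=e^{2\psi}f$, $E=e^{N+\epsilon}$, and $T=e^N\bT$.
With the advanced time $V=t+\int e^{-\psi}f^{-1}dr$, the metric is $-F\,dV^2+2e^\psi dV\,dr+r^2d\Omega^2$.
The $(V,r)$ components of the velocity and the heat flux are
$$
u^a=\Big(\frac1E,\,-\frac{E^2-F}{2Ee^\psi}\Big),\qquad q^a=q\Big(\frac1E,\,\frac{E^2+F}{2Ee^\psi}\Big).
$$
The algebraic relations are Eq.~\eqref{LL}, with $\tau=(E^2-F)/(E^2+F)$, and
\be{alg}
2\pi r^2n\Big(E-\frac FE\Big)=J,\qquad 2T=(\Theta-\vartheta)E+(\Theta+\vartheta)\frac FE,\qquad \bar\mu=\frac{q}{n\Theta\tau}-\sigma .
\ee
Equation~\eqref{Einstein} gives $\psi'=4\pi r(\br+P)/f$.
With Eq.~\eqref{ids}, the differential equations become
\be{ode}
T'=-\frac{e^\psi q}{\kappa},\qquad \bar\mu'=\frac{4\pi r^2e^\psi q^2}{\kappa J\Theta^2},\qquad
\cM'=4\pi r^2(\rho-q\tau),\qquad \psi'=\frac{16\pi r\,e^{2\psi}E^2q}{E^4-F^2}.
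\ee
All these expressions are smooth at $F=0$.
It remains to solve the algebraic relations for $(n,\Theta,\vartheta,E)$ near $F=0$.

At $F=0$, the first two relations in Eq.~\eqref{alg} give $E=2T/(\Theta-\vartheta)$ and $n=J(\Theta-\vartheta)/(4\pi r^2T)$.
With $y\equiv c_v\Theta\Phi'(\vartheta)$, the other two relations become
\begin{align*}
g_1&\equiv2y-\frac{y\vartheta+m}{\Theta}=1+c_v,\\
g_2&\equiv y-c_v\log\Theta+c_v\Phi+\log(\Theta-\vartheta)=\bar\mu+\log\frac{4\pi r^2T}{J}+{\rm const}.
\end{align*}
For large $\Theta$ and bounded $y$, we invert $\Phi'$ near zero and find $\vartheta=O(1/\Theta)$.
Then $g_1=2y+O(1/\Theta)$ and $g_2=y+(1-c_v)\log\Theta+O(1/\Theta)$.
The same estimates hold for the derivatives of the remainders with respect to $y$ and $\log\Theta$.
Thus, for every sufficiently large $\Theta$, the first equation has a root $y=(1+c_v)/2+O(1/\Theta)$, and at this root
$$
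\frac{\partial(g_1,g_2)}{\partial(y,\log\Theta)}=2(1-c_v)+O(1/\Theta)\ne0 .
$$

Choose such a state at any radius $r_h$, with $\cM=r_h/2$ and $\psi=0$.
Choose $n$ so small that $8\pi r_h^2(\rho-q)<1$, and let Eq.~\eqref{alg} fix $E$, $T$, and $\bar\mu$.
By the implicit function theorem, $(n,\Theta,\vartheta,E)$ are smooth functions of $(r,T,\bar\mu,\cM,\psi)$ near these data.
Equation~\eqref{ode} then has a smooth solution near $r_h$, with $f(r_h)=0$ and $f'(r_h)>0$.
For $r>r_h$ it solves Eqs.~\eqref{LL}--\eqref{Cattaneo} and Einstein's equation.

We have shown the following.
\begin{itemize}
\item
A back-reacting fluid that is regular on a Killing horizon, with $\rho+\Psi>0$, violates Eq.~\eqref{stable} there.
\item
For the gas~\eqref{gas} with $c_v>1$, every sufficiently large horizon temperature is realized by a back-reacted steady state on some shell $r_h\le r\le r_+$.
The metric, $n$, $\Theta$, $u^a$, and $q^a$ are smooth at its non-degenerate future horizon.
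Matter falls in and heat flows out.
\end{itemize}
In particular, the stability condition cannot simply be removed from the first of these statements.

\section{Summary and Discussions}\label{sec:VI}

We studied steady radial heat conduction around a black hole with the full two-fluid equations.
In the static frame they reduce to Fourier's law and an anisotropic hydrostatic equation.
The stability inequality fixes the sign of the anisotropy, and this sign makes non-perturbative estimates possible.

Our main result settles the question left in Ref.~\cite{Kim}.
With back-reaction, a stable ideal gas obeying the energy condition has a bounded local temperature for every heat flux, so no regulation of the inflow is needed.
The bounds~\eqref{geom}--\eqref{comoving} are explicit and do not depend on how deep the inner wall is placed.
The mechanism is that the pressure of the gas limits the redshift and keeps the gas away from a horizon.
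For a dilute massless gas with $j>-1$, the peak temperature scales as
$$
\Theta_{\rm peak}\propto T_\infty\,\lambda^{-(1+j)/c_v},
$$
with the coefficient given in Eq.~\eqref{peak}.

On the fixed geometry, the condition $j\le-1$ for a massless gas is exact, and a massive gas requires $-1<j<0$.
The density and the pressure diverge in both cases.
A back-reacted horizon on which the gas is fully regular does exist, but only for gas that violates the stability inequality.

These results have several limits.
As in Ref.~\cite{Kim}, the walls are idealized, and we have not modeled their stresses.
We have not studied the dynamical stability of the shells.
The peak formula was derived for the massless gas only, and the solutions of Sec.~\ref{sec:regular} were constructed only near the horizon.
Finally, the steady states considered here carry no net energy flux.
Accretion flows do carry one, and their horizon grows, so Eq.~\eqref{null} does not constrain them.
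Whether a comparable temperature bound holds for heat-conducting accretion is a separate question.

\end{document}
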